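\documentclass[11pt]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pE}{\widetilde{\mathbb{E}}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\eps}{\varepsilon}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\LIN}{\mathrm{3LIN}}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\depth}{depth}
\DeclareMathOperator{\diag}{diag}

\title{Contrastive Learning in Polynomial Time:\\ A Margin Helps, Low Dimension Is Not Enough}
\author{Claude}
\date{Autonomous unpublished manuscript}

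\begin{document}
\maketitle

\begin{abstract}
Triplet comparisons among $n$ points can be learned from $O(nd)$ samples if they come from a $d$-dimensional embedding \citep{AAEFY}, and from $O(n/\alpha^2)$ samples if they have margin $\alpha$ \citep{ACLM}. Both bounds ignore running time. We show that a polynomial-time learner can attain the second but not the first, assuming that noisy sparse parity equations are hard. Even for noiseless data and arbitrary predictors, such a learner needs $\Omega(2^{d/2}n)$ samples in fixed dimension $d$. In dimension $\log n$ it needs $n^{1+\Omega(1)}$ samples, and $n^{4/3-o(1)}$ under the strongest form of the assumption. Likewise, triplets that are exactly satisfiable in dimension $\log n$ cannot be efficiently embedded with $51\%$ accuracy in dimension $n^{\Omega(1)}$. We also determine the cost of label noise when there is a small constant margin: the polynomial-time sample complexity becomes $n^{3/2\pm o(1)}$. The upper bound is unconditional and holds for every distribution.
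\end{abstract}

\tableofcontents

\section{Introduction}

A contrastive learner is shown comparisons $(i,j^+,k^-)$, each stating that the anchor $i$ is nearer to $j$ than to $k$, and has to predict comparisons it has not seen. There are about $n^3$ possible questions on $n$ items, and PAC theory gives two reasons why nearly linearly many answers can suffice. The data may have a representation of low dimension, or the distances being compared may be well separated.

These explanations concern a learner with unlimited time. In this paper we ask which of them still applies when training must finish in polynomial time.

\subsection{Computational Sample Complexity of Contrastive Learning}

We use the model of \citet{AAEFY}. A labeled triplet is a triple $(i,j,k)\in[n]^3$ with a sign $\sigma$, where $\sigma=+1$ stands for $(i,j^+,k^-)$ and $\sigma=-1$ for $(i,k^+,j^-)$. We write $\log$ for the binary logarithm and assume $n\ge4$.

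\begin{definition}
An embedding $\phi:[n]\to\R^d$ \emph{satisfies $(i,j^+,k^-)$ with margin} $\alpha\ge0$ if
\[
\|\phi(i)-\phi(k)\|_2>(1+\alpha)\|\phi(i)-\phi(j)\|_2 .
\]
For $\alpha=0$ we just say that $\phi$ satisfies it. A distribution $\cD$ on labeled triplets is \emph{$d$-realizable} if one embedding into $\R^d$ satisfies its whole support. We let $\opt_\alpha(\cD)$ be the least probability, over embeddings of all dimensions, that a sample is not satisfied with margin $\alpha$.
\end{definition}

The inequalities are strict, so a small perturbation lets us assume that distinct pairs of points have distinct positive distances.

\begin{problem}[Efficient learning from triplets]
An \emph{efficient learner} receives i.i.d.\ samples from an unknown $\cD$ and runs in time polynomial in $n$. It outputs a possibly randomized predictor $[n]^3\to\{\pm1\}$ that can be evaluated in polynomial time. How many samples does it need to predict a fresh label with small error?
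\end{problem}

The predictor need not be an embedding. We say that the learner \emph{weakly learns} $\cD$ if its error is at most $0.4$ with probability at least $2/3$.

\paragraph{Samples-vs-Time.}
For constant error, \citet{AAEFY} showed that $\Theta(\min(nd,n^2))$ samples are needed in the $d$-realizable case. \citet{ACLM} showed that the VC dimension with margin $\alpha\le1$ is $O(n/\alpha^2)$ in every dimension, and that this is tight when $\alpha\ge\max(n^{-1/2},d^{-1/2})$. By the theory of partial concept classes \citep{AHHM}, $\tilde O(n/\alpha^2)$ samples then suffice under adversarial label noise too.

The general-purpose efficient methods ignore the geometry and treat the $\binom n2$ distances as unrelated unknowns. Linear programming learns from $O(n^2)$ noiseless samples in this way. With noise, the ranking algorithm of \citet{HKS}, run on pairs of points, uses $\tilde O(n^2)$ samples.

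\subsection{Our Contribution: A Gap Between Samples and Time}

We study the following question.
\begin{center}
\emph{Can contrastive learning from nearly linearly many triplets be done in polynomial time?}
\end{center}

\paragraph{Our Main Result.}
Low dimension alone does not make this possible. Like other lower bounds against arbitrary predictors, ours needs an average-case assumption. We use sparse learning parity with noise \citep{Alekhnovich,Feige,ABW}.

\begin{definition}[Noisy 3LIN]
An instance of $\LIN(M,\eta)$ on $N$ variables consists of $M$ independent uniform triples $(i_t,j_t,k_t)$ of distinct elements of $[N]$, with a sign $c_t$ for each. In the \emph{null} case the signs are independent and uniform. In the \emph{planted} case $c_t=s_{i_t}s_{j_t}s_{k_t}e_t$, where $s\in\{\pm1\}^N$ is uniform and each $e_t\in\{\pm1\}$ is independently $-1$ with probability $\eta$. The problem is \emph{hard} if no randomized polynomial-time algorithm distinguishes the two cases with advantage $0.9$ for all large $N$.
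\end{definition}

\begin{theorem}[Low dimension does not give efficient learning]\label{thm:main}
Let $0<\theta\le3/8$ and $\rho=3\theta/(3+\theta)$. Assume that $\LIN(N^{1+4\theta/3-\kappa},N^{-\theta})$ is hard for every $\kappa>0$. Then the following hold for every $\kappa>0$.
\begin{enumerate}
\item[(a)] No efficient learner weakly learns all $\lceil\log n\rceil$-realizable distributions from $n^{1+\rho-\kappa}$ samples.
\item[(b)] There are $c,d_0>0$, depending only on $\theta$, such that for each fixed $d\ge d_0$ no efficient learner weakly learns all $d$-realizable distributions from $c\,2^{d/2}n$ samples.
\item[(c)] No polynomial-time algorithm, given a list of triplets that is satisfiable in dimension $\lceil\log n\rceil$, finds with probability $2/3$ an embedding of dimension at most $n^{\rho-\kappa}$ that satisfies $51\%$ of the list.
\end{enumerate}
\end{theorem}

With unlimited time, $O(n\log n)$ samples suffice in (a) and $O(nd)$ in (b).

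Hardness of $\LIN$ is preserved by removing equations or adding noise. So the hypothesis holds for some $\theta>0$ as soon as $\LIN(N^{1+a},N^{-b})$ is hard for \emph{some} $a,b>0$. Decisional hardness at the parameters $(N^{1.4},N^{-0.2})$ used by \citet{ABW} allows $\theta=1/5$ and gives the exponent $19/16$ in (a). The choice $\theta=3/8$ gives $4/3$. It assumes hardness with $N^{3/2-\kappa}$ equations and noise $N^{-3/8}$, a regime in which we know of no polynomial-time attack.

A margin behaves differently. The next statement is an easy consequence of the rounding argument of \citet{ACLM}, and we record it as a baseline (Appendix~\ref{app:proper}).

\begin{proposition}\label{prop:proper}
Let $\alpha\in(0,1]$ and $\opt_\alpha(\cD)=0$. From $m=O((n/\alpha^2+\log(1/\delta))/\eps^2)$ samples one can compute, in time polynomial in $m$, an embedding whose error is at most $\eps$ with probability $1-\delta$.
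\end{proposition}

Our second theorem gives the exact exponent when a margin is combined with label noise.

\begin{theorem}[With noise, the exponent is $3/2$]\label{thm:noise}
\leavevmode
\begin{enumerate}
\item[(a)] For $\alpha,\eps,\delta\in(0,1)$ there is a learner that draws
\[
m=n^{3/2}\,(\log n)^{O(\alpha^{-2}\log(2/\eps))}\log(2/\delta)
\]
samples and runs in time polynomial in $m$. For every $\cD$, its error is at most $\opt_\alpha(\cD)+\eps$ with probability $1-\delta$.
\item[(b)] Assume that $\LIN(N^{3/2-\kappa},\eta)$ is hard for all constants $\kappa>0$ and $0<\eta<1/2$. For fixed $0<\alpha\le10^{-3}$ and $\kappa>0$, no efficient learner weakly learns all $\cD$ with $\opt_\alpha(\cD)\le160\alpha$ from $n^{3/2-\kappa}$ samples.
\end{enumerate}
\end{theorem}

Part (a) uses no assumption. The table collects the results for small constant margin and error; the lower bounds in its last column are conditional.

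\begin{center}
\begin{tabular}{lcc}
\toprule
Data & Unlimited time & Polynomial time\\
\midrule
Margin, no noise & $\Theta(n)$ & $\Theta(n)$\\
Margin, adversarial noise & $\tilde\Theta(n)$ & $n^{3/2\pm o(1)}$\\
Fixed dimension $d$, no noise & $\Theta(nd)$ & $\Omega(2^{d/2}n)$\\
Dimension $\log n$, no noise & $\Theta(n\log n)$ & between $n^{4/3-o(1)}$ and $O(n^2)$\\
\bottomrule
\end{tabular}
\end{center}

\paragraph{Exact Realizability from a Noisy Problem.}
Parity equations are hard only when they are noisy, while Theorem~\ref{thm:main} needs an embedding that satisfies every triplet. We reconcile the two by stacking $O(\log n)$ parity instances at geometrically growing scales. Each scale secretly repairs half of the mistakes left by the smaller ones.

\subsection{Further Related Work}

Gaps between statistical and computational sample complexity were first obtained for classes built from cryptographic primitives \citep{DGR}. \citet{DLS} found one for a natural problem, agnostic learning of $3$-sparse halfspaces. Theorem~\ref{thm:noise}(b) is in the spirit of their result. Theorem~\ref{thm:main} differs in that the labels carry no noise. The passage from a learner to a test for random labels is standard \citep{DLS,Vadhan,KL}.

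For triplets, \citet{ACL} proved under the Unique Games Conjecture that nearly satisfiable instances cannot be efficiently embedded with accuracy noticeably above $1/2$. Theorem~\ref{thm:main}(c) treats exactly satisfiable instances, for which some limit on the output dimension is needed, since a semidefinite program satisfies them in dimension $n$. \citet{ACFY} give upper bounds on the dimension in terms of the number of triplets.

The exponent $3/2$ is familiar from tensor completion with uniformly sampled entries \citep{BM}. To handle arbitrary distributions we use the refutation method for semirandom XOR instances of \citet{AGK}, \citet{GKM} and \citet{HKM}. Lemma~\ref{lem:rad} is their result in the form we need. The new step in our algorithm is to represent margin classifiers by tensors of polylogarithmic norm, whatever the dimension and the range of distances.

\section{Technical Overview}

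\subsection{Our approach to hardness: Bets That Cannot Be Seen}

Give the three points of a triplet hidden signs $w_i,y_j,z_k$, and publish a bit $b$ as part of the name of one of them. Two coordinates suffice to make the difference of the two squared distances proportional to $y_j-b\,w_iz_k$. If $b=w_iy_jz_k$, this difference is zero. If $b$ has the opposite sign, it is a fair coin $\pm2$. So whoever generates the data can choose, for each triplet, either to pass or to place a fair bet. With a little noise in $b$, the hardness of $\LIN$ hides these choices completely.

Now fix random labels in advance and play several rounds, with fresh hidden signs and a doubled stake in each. Bet only on the triplets that are currently wrong. A new bet outweighs all earlier ones, so each round corrects half of these triplets. This is the gambler's doubling strategy. Its weights are those of a decision list written as a halfspace \citep[cf.][]{Beigel}. The choices in a round depend only on earlier rounds, so a hybrid argument can erase the rounds from last to first. At the end the triplets are independent of their labels.

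\paragraph{Removing the last mistakes.}
Fair bets always leave some triplets wrong, and noise creates further wrong ones. But an anchor can multiply all its bets in one round by $+1$, $-1$ or $0$, without changing any published bit. With a sign it wins at least half of its bets. With a zero it ignores a round, noise included. A few such rounds remove every mistake, provided that each anchor has only a few left.

\subsection{Our approach to noise: Margins-vs-Trees}

\citet{ACLM} round an embedding to a random line. We round it to a random hierarchical clustering, which also predicts each well-separated triplet with advantage $\Omega(\alpha)$. The comparisons made by a tree form a combination of rank-one sign tensors of total weight $O(\log^2n)$. A majority vote of constantly many trees has polylogarithmic weight as well. Such tensors can be fitted by a semidefinite program that generalizes from $\tilde O(n^{3/2})$ samples.

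\subsection{Putting things together}

Erasing all mistakes when anchors have $\Delta$ triplets each takes about $\log\Delta$ rounds and noise below $1/\Delta$. Sharing the published bits among the three points multiplies the number of points by about $\Delta^{1/3}$. Hence $n\approx N\Delta^{1/3}$ and $m\approx n\Delta$, and the limit $m<N^{3/2}$ yields $m\approx n^{4/3}$. If a small constant fraction of mistakes is allowed, constantly many rounds suffice. Then $n=O(N)$ and $m\approx n^{3/2}$, which matches the algorithm.

\section{Hardness Without a Margin: Proof of Theorem~\ref{thm:main}}\label{sec:hard}

\paragraph{The construction.}
The parameters are $N$, a number $m\le N^{3/2}$, a noise rate $\eta$, a group size $\Delta$, and $R=L+K=O(\log N)$ rounds. The first $L$ rounds are \emph{plain} and the last $K$ are \emph{steered}. We also fix a partition $[R]=I_1\cup I_2\cup I_3$ with $I_1\subseteq[L]$.

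Draw $m$ triples $(i_t,j_t,k_t)$ as in $\LIN$. Discard every triple that shares its pair $(i_t,j_t)$, or its pair $(i_t,k_t)$, with another. Each triple is discarded with probability $O(m/N^2)$, so with probability $1-o(1)$ at least $m/2$ remain. Call these \emph{items}, and give them independent uniform labels $\sigma_t$.

Each item has a score $S_t$, initially $0$. It is \emph{wrong} if $\sigma_tS_t\le0$ and \emph{right} otherwise. Round $r=1,\dots,R$ proceeds as follows.
\begin{enumerate}
\item Let $\xi^r_t=-1$ if $t$ is wrong, and $\xi^r_t=1$ otherwise.
\item Draw uniform $w^r,y^r,z^r\in\{\pm1\}^N$, and independent signs $e^r_t$ equal to $-1$ with probability $\eta$. Each $e^r_t=-1$ is a \emph{noise event}. Publish
\[
b^r_t=w^r_{i_t}\,y^r_{j_t}\,z^r_{k_t}\,e^r_t\,\xi^r_t .
\]
\item For $a=1,2,3$, put $\beta^r_{t,a}=b^r_t$ if $r\in I_a$ and $\beta^r_{t,a}=1$ otherwise. Let
\[
A^r_t=y^r_{j_t}\beta^r_{t,2},\qquad B^r_t=w^r_{i_t}\beta^r_{t,1}\,z^r_{k_t}\beta^r_{t,3}.
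\]
Add $2^rg^r_t(A^r_t-B^r_t)$ to $S_t$, where the multiplier $g^r_t$ is defined next.
\end{enumerate}

In plain rounds $g^r_t=1$. After round $L$, put items in the same \emph{class} if they have the same $i_t$ and the same bits $(b^r_t)_{r\in I_1}$. Cut each class, in order of $t$, into \emph{groups} of size $\Delta$ and at most one smaller group. In a steered round all items of a group get the same multiplier. It is $0$ if the group has no wrong item. Otherwise it is a sign that minimizes the number of wrong items in the group after the round.

Since $A^r_tB^r_t=e^r_t\xi^r_t$, and $2^{r+1}>\sum_{1\le s<r}2^{s+1}$, a round with $g^r_t\neq0$ obeys the following rule:
\begin{equation}\label{eq:rule}
\begin{aligned}
&\text{if } e^r_t\xi^r_t=+1, \text{ the score of $t$ does not change;}\\
&\text{if } e^r_t\xi^r_t=-1, \text{ then $t$ is right after the round exactly when } \sigma_tg^r_tA^r_t=1 .
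\end{aligned}
\end{equation}

There are three kinds of \emph{points}: the groups, the pairs in $[N]\times\{\pm1\}^{I_2}$, and the pairs in $[N]\times\{\pm1\}^{I_3}$. Their number is at most
\begin{equation}\label{eq:points}
m/\Delta+N\bigl(2^{|I_1|}+2^{|I_2|}+2^{|I_3|}\bigr),
\end{equation}
and we regard them as elements of $[n]$ for any $n$ at least this large. Item $t$ gives the triplet
\[
\Bigl(\text{group of }t,\ \ \bigl(j_t,(b^r_t)_{r\in I_2}\bigr),\ \ \bigl(k_t,(b^r_t)_{r\in I_3}\bigr)\Bigr)
\]
with label $\sigma_t$. These form the \emph{planted list}. It is computed from the triples, the labels and the published bits alone. The \emph{null list} is computed in the same way from independent uniform bits $b^r_t$. In the null list the labels are independent of the triplets.

\begin{lemma}[Scores are distances]\label{lem:geom}
There is an embedding into $\R^{2R}$ that satisfies, with margin $2^{-R-2}$, the triplet of every item that is right after round $R$.
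\end{lemma}
\begin{proof}
Use two coordinates for each round $r$. Map the three points of item $t$ to the vectors $u,v,v'$ whose $r$th blocks are
\[
2^{r/2}g^r_t\,\bigl(1,\ w^r_{i_t}\beta^r_{t,1}\bigr),\qquad
2^{r/2}\bigl(y^r_{j_t}\beta^r_{t,2},\ 0\bigr),\qquad
2^{r/2}\bigl(0,\ z^r_{k_t}\beta^r_{t,3}\bigr).
\]
Each vector depends only on its point and not otherwise on $t$. Unused points may be placed anywhere. Since $\|v\|=\|v'\|$,
\[
\|u-v'\|^2-\|u-v\|^2=2\langle u,v-v'\rangle=2S_t .
\]
Scores are multiples of $4$, so for a right item this difference has sign $\sigma_t$ and absolute value at least $8$. Both squared distances are at most $(1+\sqrt2)^22^{R+1}<12\cdot2^R$. The larger is therefore at least $1+\frac23 2^{-R}>(1+2^{-R-2})^2$ times the smaller.
\end{proof}

\begin{lemma}[The bets are hidden]\label{lem:hybrid}
Suppose that a polynomial-time test accepts the planted list with probability at least $1/2$ greater than the null list, for all large $N$. Then $\LIN(CR^2m,\eta)$ is not hard, where $C$ is an absolute constant.
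\end{lemma}
\begin{proof}
Call an instance with $m$ equations \emph{tripartite planted} if $c_t=w_{i_t}y_{j_t}z_{k_t}e_t$ for independent uniform $w,y,z$. Let $H_r$ be the list obtained by running rounds $1,\dots,r$ and drawing all later bits uniformly. Then $H_0$ is the null list and $H_R$ is the planted list.

Given an instance with signs $c_t$, choose $r\in[R]$ uniformly. Use the instance's triples, draw the labels, and run rounds $1,\dots,r-1$ with hidden signs and noise of our own. This determines $\xi^r$. Set $b^r_t=c_t\xi^r_t$, draw the later bits uniformly, and apply the test. A tripartite planted instance produces $H_r$, and a null instance produces $H_{r-1}$. Averaging over $r$, this procedure has advantage at least $1/(2R)$.

Now take an instance of $\LIN(Tm,\eta)$ with $T=CR^2$, and split it into $T$ blocks of $m$ equations. For each block draw fresh uniform $p,p',p''\in\{\pm1\}^N$ and multiply $c_t$ by $p_{i_t}p'_{j_t}p''_{k_t}$. In the planted case the blocks become independent tripartite planted instances, because the entrywise products $sp,sp',sp''$ are independent and uniform given $s$. In the null case they are independent null instances.

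Run the procedure on these $T$ blocks, and also on $T$ null instances that we generate. For large $C$, Hoeffding's inequality puts each acceptance frequency within $1/(10R)$ of its mean with probability $0.99$. Answer ``planted'' if the first frequency exceeds the second by $1/(4R)$. This has advantage at least $0.96$.
\end{proof}

The next two lemmas count the wrong items.

\begin{lemma}[Plain rounds]\label{lem:plain}
Fix the triples and an index $i$. Condition on the bits published in the plain rounds for the items with $i_t=i$. Then these items are wrong after round $L$ independently, each with probability at most $2^{-L}+\eta$.
\end{lemma}
\begin{proof}
In round $r$, condition on the labels, on all earlier rounds, and on $w^r$ and $e^r$. The items with $i_t=i$ have distinct $j_t$ and distinct $k_t$, so their pairs $(y^r_{j_t},z^r_{k_t})$ are independent and uniform. The map from this pair to $(b^r_t,A^r_t)$ is a bijection of $\{\pm1\}^2$. Hence all the variables $\sigma_t,e^r_t,b^r_t,A^r_t$, for $r\le L$ and $i_t=i$, are mutually independent, and the $A^r_t$ are uniform.

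By \eqref{eq:rule}, the status of $t$ is a function of $\sigma_t$ and $(e^r_t,A^r_t)_{r\le L}$. This gives independence. The probability $p_r$ of being wrong after round $r$ satisfies $p_0=1$ and
\[
p_r=p_{r-1}\Bigl(\eta+\frac{1-\eta}2\Bigr)+(1-p_{r-1})\frac\eta2=\frac{p_{r-1}+\eta}2 .
\]
So $p_L\le2^{-L}+\eta$.
\end{proof}

\begin{lemma}[Steered rounds]\label{lem:steer}
Suppose that a group has at most $W$ wrong items after round $L$, and at most $E$ noise events in the steered rounds. If $K\ge\lceil\log(W+1)\rceil+2E$, then it has no wrong item after round $R$.
\end{lemma}
\begin{proof}
Let $W'$ be the current number of wrong items, and track $\lambda=\lceil\log(W'+1)\rceil$. Once $W'=0$, all later multipliers are $0$ and nothing changes. So suppose $W'>0$.

In a round with no noise event in the group, \eqref{eq:rule} shows that only the wrong items change score. Each of them is corrected by exactly one of the two signs. At most $\lfloor W'/2\rfloor$ remain wrong, so $\lambda$ drops by at least $1$. In a round with $e$ noise events, at most $e$ right items become wrong, so $\lambda$ grows by at most $e$.

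There are at most $E$ rounds with noise, and together they raise $\lambda$ by at most $E$. The other rounds number at least $\lceil\log(W+1)\rceil+E$, which is enough to bring $\lambda$ to $0$.
\end{proof}

\begin{lemma}[A learner gives a test]\label{lem:test}
Let $m\to\infty$. Suppose that an efficient learner uses at most $m/20$ samples. Suppose also that, with probability at least $0.9-o(1)$ over the planted list, it weakly learns the uniform distribution on that list. Then a test as in Lemma~\ref{lem:hybrid} exists.
\end{lemma}
\begin{proof}
Run the learner on independent uniform draws from the list, and evaluate its predictor once on every entry. Accept if at most a $0.42$ fraction of the predictions are incorrect. Reject if the learner or predictor exceeds its time bound.

The planted list is accepted with probability at least $0.9\cdot\frac23-o(1)$, by Hoeffding's inequality. The null list has at least $m/2$ entries with probability $1-o(1)$, and then at least $90\%$ of them are never drawn. Their labels are uniform and independent of the predictions. So the fraction of incorrect predictions is at least $0.45-o(1)$ with probability $1-o(1)$.
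\end{proof}

We can now choose the parameters. We use the fact that a sum of independent indicators with mean at most $\mu$ reaches the integer $E$ with probability at most $\mu^E$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\eta=N^{-\theta}$. We may assume $\kappa<\theta$.

\emph{Part (a).} Take
\[
L=3\Bigl\lceil\frac\theta3\log N\Bigr\rceil,\quad
E=\lceil2/\kappa\rceil,\quad K=3E,\quad
\Delta=\lceil N^{\theta-\kappa}\rceil,\quad
m=\lfloor N^{1+4\theta/3-\kappa}\rfloor .
\]
Divide the plain rounds equally among $I_1,I_2,I_3$, and put the steered rounds in $I_3$. By \eqref{eq:points} we may take $n=\lceil C'N^{1+\theta/3}\rceil$ for a constant $C'$. Since $(1+4\theta/3)/(1+\theta/3)=1+\rho$,
\begin{equation}\label{eq:ratio}
m/n^{1+\rho-\kappa}\to\infty .
\end{equation}
The dimension is $2R\le\frac34\log N+O(1)$, which is at most $\log n$ for large $N$.

The groups with first index $i$ are determined by the data conditioned on in Lemma~\ref{lem:plain}. For one such group, count its wrong items after round $L$ together with its noise events in the steered rounds. Under that conditioning this is a sum of independent indicators, with mean at most
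\[
\Delta\,(2^{-L}+\eta+K\eta)=O(N^{-\kappa}).
\]
It reaches $E$ with probability $O(N^{-2})$. There are at most $m\le N^{3/2}$ groups, so with probability $1-o(1)$ this happens in none of them. Then Lemma~\ref{lem:steer} shows that every item ends right, and Lemma~\ref{lem:geom} shows that the entire planted list is satisfiable in dimension $\lceil\log n\rceil$.

By \eqref{eq:ratio}, a learner as in (a) meets the conditions of Lemma~\ref{lem:test}. Lemma~\ref{lem:hybrid} then solves $\LIN$ with $CR^2m\le N^{1+4\theta/3-\kappa/2}$ equations, contrary to the hypothesis.

\emph{Part (b).} Let $E=\lceil2/\theta\rceil$ and $d_0=4E+2$. Take
\[
L=0,\quad R=K=\lfloor d/2\rfloor,\quad I_3=[R],\quad
\Delta=2^{R-2E}-1,\quad m=2^{R+2}\Delta N,\quad n=2^{R+3}N .
\]
This $n$ is at least \eqref{eq:points}. A group has $O(N^{-\theta})$ noise events in expectation, so it has $E$ or more with probability $O(N^{-2})$. There are $O(N)$ groups. Lemma~\ref{lem:steer} with $W=\Delta$, and Lemma~\ref{lem:geom}, show that the planted list is satisfiable in dimension $d$ with probability $1-o(1)$. Moreover,
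\[
m/20=\Delta n/40\ge c\,2^{d/2}n\qquad\text{for } c=2^{-2E-2}/40 .
\]
A learner as in (b) would therefore solve $\LIN(O(N),N^{-\theta})$, by Lemmas~\ref{lem:test} and~\ref{lem:hybrid}.

\emph{Part (c).} Use the parameters of (a). Run the algorithm on the list, and accept if it returns an embedding of dimension at most $D=n^{\rho-\kappa}$ that satisfies $51\%$ of it. The planted list is accepted with probability at least $2/3-o(1)$.

The triplet classifiers of dimension $D$ have VC dimension $O(nD)$ \citep{AAEFY}. A class of VC dimension $V$ has Rademacher complexity $O(\sqrt{V/m})$ on any $m$ points. By \eqref{eq:ratio} we have $nD/m\to0$. So with probability $1-o(1)$ no such embedding satisfies $51\%$ of the null list, whose labels are independent of its triplets. Lemma~\ref{lem:hybrid} again contradicts the hypothesis.
\end{proof}

\section{Learning with Noise: Upper bound of Theorem~\ref{thm:noise}}

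For $T\in\R^{n\times n\times n}$, let $\|T\|_*$ be the least $\lambda\ge0$ such that
\[
T\in\lambda\cdot\mathrm{conv}\{x\otimes y\otimes z:\ x,y,z\in[-1,1]^n\}.
\]
This is a norm, and the convex hull is unchanged if we allow only $x,y,z\in\{\pm1\}^n$. The norm is submultiplicative under entrywise products. In particular it does not increase when we set all entries outside a box $X\times Y\times Z$ to zero.

We need two more properties. First, if $T_1$ and $T_2$ are supported on $U_1^3$ and $U_2^3$ for disjoint $U_1,U_2$, then
\begin{equation}\label{eq:max}
\|T_1+T_2\|_*\le\max(\|T_1\|_*,\|T_2\|_*).
\end{equation}
To see this, let $\lambda$ be the maximum and write $T_a=\lambda\,\E[x^a\otimes y^a\otimes z^a]$ with vectors supported on $U_a$. For independent uniform signs $p_1,p_2,q_1,q_2$,
\[
T_1+T_2=\lambda\,\E\Bigl[\Bigl(\sum_ap_ax^a\Bigr)\otimes\Bigl(\sum_aq_ay^a\Bigr)\otimes\Bigl(\sum_ap_aq_az^a\Bigr)\Bigr].
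\]

Second, let $p:[n]\to\{0,\dots,n-1\}$, and let $a,b$ be two of the three indices. The indicator of $p(a)=p(b)$ has norm at most $1$, since it equals $\E[s_{p(a)}s_{p(b)}]$ for independent uniform signs $s$. The indicator of $p(a)<p(b)$ has norm at most $\lceil\log n\rceil$. Indeed, summing over the first binary digit at which the two values differ writes it as a sum of that many equality indicators, each restricted to a box.

For a rooted binary tree with leaf set $[n]$, write $a\wedge b$ for the lowest common ancestor and put
\[
h(i,j,k)=\sign\bigl(\depth(i\wedge j)-\depth(i\wedge k)\bigr)\in\{-1,0,1\}.
\]

\begin{lemma}[Trees have small norm]\label{lem:tree}
For every such tree, $\|h\|_*=O(\log^2n)$.
\end{lemma}
\begin{proof}
Let $f(n)$ be the largest norm over trees with at most $n$ leaves, so $f(1)=0$. Descend from the root into the child with more leaves, until reaching a node $v$ with at most $2n/3$ leaves. Its leaf set $U$ has at least $n/3$ elements. On $U^3$ and on $(U^c)^3$, the tensor $h$ is that of the induced tree. By \eqref{eq:max} these two blocks together have norm at most $f(\lfloor2n/3\rfloor)$.

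For the other six blocks, let $p(a)=\depth(a\wedge v)$.
\begin{itemize}
\item On the three blocks where exactly two indices lie in $U$, the tensor $h$ is constant.
\item If only $i\in U$, then $h=\sign(p(j)-p(k))$.
\item If only $k\in U$, then $h$ equals $-1$, $1$ or $0$ according as $p(j)<p(i)$, $p(j)=p(i)$ or $p(j)>p(i)$. If only $j\in U$, the situation is symmetric.
\end{itemize}
Each of these blocks has norm $O(\log n)$. Thus $f(n)\le f(\lfloor2n/3\rfloor)+O(\log n)$, which gives the bound.
\end{proof}

The next lemma uses the familiar device of applying random cuts in random order \citep[see, e.g.,][]{Guha}.

\begin{lemma}[Rounding to a tree]\label{lem:approx}
For $\alpha,\eps\in(0,1)$ there is $\Lambda=(\log n)^{O(\alpha^{-2}\log(2/\eps))}$ with the following property. For every injective embedding $\phi$ there is a tensor $T^*$ with entries in $[-1,1]$ and $\|T^*\|_*\le\Lambda$, such that $\sigma T^*_{ijk}\ge1-\eps$ on every labeled triplet that $\phi$ satisfies with margin $\alpha$.
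\end{lemma}
\begin{proof}
A finite Euclidean metric is an $\ell_1$ metric, hence a nonnegative combination of cuts \citep{DL}. That is, there are weights $\omega_S\ge0$, for $S\subseteq[n]$, such that $d_{ab}=\|\phi(a)-\phi(b)\|_2$ is the total weight of the sets containing exactly one of $a,b$.

Give each set of positive weight an independent exponential clock of rate $\omega_S$. Start from the single cluster $[n]$. When the clock of $S$ rings, split every current cluster that $S$ divides. This produces a random binary tree.

Fix $i,j,k$, not all equal. The value $h(i,j,k)$ is decided by the first cut that divides $\{i,j,k\}$. It is $+1$ if that cut separates $k$ from both $i$ and $j$, it is $-1$ if the cut separates $j$ from both $i$ and $k$, and it is $0$ otherwise. Cuts of the first two kinds have total weights $(d_{ik}+d_{jk}-d_{ij})/2$ and $(d_{ij}+d_{jk}-d_{ik})/2$. All dividing cuts together have weight $(d_{ij}+d_{ik}+d_{jk})/2$. So $F=\E h$ satisfies
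\[
F_{ijk}=\frac{2(d_{ik}-d_{ij})}{d_{ij}+d_{ik}+d_{jk}} .
\]
Lemma~\ref{lem:tree} gives $\|F\|_*=O(\log^2n)$. Since $d_{jk}\le d_{ij}+d_{ik}$, a triplet satisfied with margin $\alpha$ has $\sigma F_{ijk}\ge\alpha/(2+\alpha)\ge\alpha/3$.

Let $P(x)$ be the expected majority of $q$ independent signs of mean $x$, where $q$ is odd. This is an odd polynomial of degree at most $q$ with $|P|\le1$ on $[-1,1]$. Expanding majority in the Fourier basis shows that the absolute values of its coefficients sum to at most $2^{q/2}$. By Hoeffding's inequality, some $q=O(\alpha^{-2}\log(2/\eps))$ gives $P\ge1-\eps$ on $[\alpha/3,1]$. Apply $P$ to each entry of $F$ to get $T^*$. Submultiplicativity bounds its norm by $2^{q/2}\,O(\log^2n)^q$.
\end{proof}

We optimize over a relaxation of the unit ball of $\|\cdot\|_*$. Consider polynomials of degree at most $4$ in variables $x_i,y_j,z_k$, modulo the relations that each variable squares to $1$. A \emph{pseudo-expectation} is a linear functional $\pE$ on them with $\pE1=1$ and $\pE p^2\ge0$ whenever $\deg p\le2$. Let $\cK$ be the set of all tensors $T_{ijk}=\pE[x_iy_jz_k]$. It contains the unit ball of $\|\cdot\|_*$, its entries lie in $[-1,1]$, and it is described by a semidefinite program of polynomial size.

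\begin{lemma}\label{lem:rad}
Let $\tau\ge2$ be an integer and $m\ge\tau^3n^{3/2}\ln(2n)$. For every list of $m$ triples, and independent uniform signs $\zeta_t$,
\[
\E\sup_{T\in\cK}\frac1m\sum_{t}\zeta_tT_{i_tj_tk_t}=O(\tau^{-1/2}).
\]
\end{lemma}

The proof is in Appendix~\ref{app:rad}.

\begin{proof}[Proof of Theorem~\ref{thm:noise}(a)]
Let $\ell(u)=\frac12\max(1-u,0)$, and take $\Lambda\ge1$ from Lemma~\ref{lem:approx}. Find $\hat T\in\Lambda\cK$ that minimizes the sample average of $\ell(\sigma T_{ijk})$ to within $\eps/4$. This is a semidefinite program. On a query $(i,j,k)$, clip $\hat T_{ijk}$ to $[-1,1]$ and output a random sign with that mean. The error of this predictor is at most $\E_\cD\,\ell(\sigma\hat T_{ijk})$.

Apply Lemma~\ref{lem:approx} to an embedding that attains $\opt_\alpha(\cD)$. It gives $T^*\in\Lambda\cK$ with expected loss at most $\opt_\alpha(\cD)+\eps/2$.

The loss is $\frac12$-Lipschitz and at most $\Lambda$ on $\Lambda\cK$. By symmetrization, contraction, Lemma~\ref{lem:rad} and McDiarmid's inequality, with probability $1-\delta$ the empirical and expected losses of all $T\in\Lambda\cK$ differ by
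\[
O\Bigl(\Lambda\tau^{-1/2}+\Lambda\sqrt{\log(2/\delta)/m}\Bigr).
\]
This is at most $\eps/8$ for $\tau=\lceil(C\Lambda/\eps)^2\rceil$ and $m=\lceil\tau^3n^{3/2}\ln(2n)\log(2/\delta)\rceil$, with $C$ large. Then $\hat T$ has expected loss at most $\opt_\alpha(\cD)+\eps$, and $m$ has the stated form.
\end{proof}

\section{A Matching Lower Bound}

For noisy data we can stop the construction of Section~\ref{sec:hard} after constantly many plain rounds.

\begin{proof}[Proof of Theorem~\ref{thm:noise}(b)]
We may assume $\kappa<1/2$. Take
\[
R=L=\lfloor\log(1/\alpha)\rfloor-2,\quad K=0,\quad I_3=[R],\quad
\eta=2^{-L},\quad \Delta=m=\lfloor N^{3/2-\kappa/2}\rfloor .
\]
Then $2^{-R-2}\ge\alpha$ and $\eta<8\alpha$. By \eqref{eq:points} we may take $n=(2^L+3)N$, so $n^{3/2-\kappa}=o(m)$.

By Lemma~\ref{lem:plain}, each item ends wrong with probability at most $2\eta$. By Markov's inequality, with probability at least $0.9$ the fraction of wrong items is at most $20\eta<160\alpha$. In that case Lemma~\ref{lem:geom} gives $\opt_\alpha\le160\alpha$ for the uniform distribution on the planted list. By Lemmas~\ref{lem:test} and~\ref{lem:hybrid}, a learner as in the statement would solve $\LIN(O(N^{3/2-\kappa/2}),\eta)$, contrary to the hypothesis.
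\end{proof}

The embedding in this proof has dimension less than $2\log(1/\alpha)$. So the $n^{3/2}$ barrier is already present in constant dimension.

\section*{Conclusion}

Dimension and margin give similar sample bounds, but they differ once running time counts. A margin lets a semidefinite program learn from linearly many clean triplets, and from $\tilde O(n^{3/2})$ noisy ones. Under the hardness of noisy $\LIN$ the second exponent is optimal, and low dimension by itself cannot give nearly linear sample complexity even on clean data.

We have not determined the exponent for clean data without a margin. In dimension $\log n$ our lower bound is at best $n^{4/3-o(1)}$, against an upper bound of $O(n^2)$. We also do not know whether efficient learners need superlinearly many samples in some fixed dimension.

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system. It reports no experiments.

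\appendix

\section{Rademacher Complexity of the Relaxation}\label{app:rad}

We follow the method of \citet{AGK}, with the degree reweighting of \citet{HKM}. The matrix Bernstein inequality \citep{Tropp} states that independent, mean-zero, symmetric $D\times D$ matrices $Y_g$ with $\|Y_g\|\le v$ and $\|\sum_g\E Y_g^2\|\le v$ satisfy
\[
\E\Bigl\|\sum_gY_g\Bigr\|\le\sqrt{2v\ln(2D)}+\tfrac13v\ln(2D).
\]

\begin{claim}\label{clm:matrix}
Let $M_g$ be independent, mean-zero, symmetric $D\times D$ random matrices. Suppose that $\sum_c|M_g(r,c)|\le a_g(r)\le a$ for deterministic numbers with $\sum_{g,r}a_g(r)\le Z$. Let $u$ be a vector of $D$ monomials of degree at most $2$. If $aD\ln(2D)/Z\le\tau^{-2}\le1$, then
\[
\E\sup_{\pE}\ \pE\Bigl[u^\top\Bigl(\sum_gM_g\Bigr)u\Bigr]=O(Z/\tau).
\]
\end{claim}
\begin{proof}
Let $\Gamma$ be diagonal with entries $Z/D+\sum_ga_g(r)$, so its trace is at most $2Z$. Put $Y_g=\Gamma^{-1/2}M_g\Gamma^{-1/2}$ and $v=aD/Z$. Since $\|M_g\|\le a$, we have $\|Y_g\|\le v$. By Cauchy--Schwarz and symmetry, every vector $x$ satisfies $\|M_gx\|^2\le a\sum_ca_g(c)x_c^2$. Hence
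\[
\sum_gY_g^2\preceq\frac DZ\,\Gamma^{-1/2}\Bigl(a\sum_g\diag(a_g)\Bigr)\Gamma^{-1/2}\preceq vI .
\]
So $\mu=\|\sum_gY_g\|$ has expectation $O(1/\tau)$. The matrix $\mu\Gamma-\sum_gM_g$ is positive semidefinite, and $u_r^2=1$. Therefore every pseudo-expectation has $\pE[u^\top(\sum_gM_g)u]\le\mu\operatorname{tr}\Gamma\le2Z\mu$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:rad}]
Repeatedly remove from the list a \emph{bundle} of exactly $\tau$ entries that share $(i_t,j_t)$ or share $(i_t,k_t)$, until none is left. We bound the contributions of the two kinds of bundles and of the remainder separately. Each has the form $\pE\sum_{g=1}^Gq_gp_g$, with $q_g$ a monomial and $p_g$ a polynomial, both of degree at most $2$. By Cauchy--Schwarz,
\begin{equation}\label{eq:cs}
\Bigl(\pE\sum_gq_gp_g\Bigr)^2\le G\sum_g\pE p_g^2 .
\end{equation}
By Jensen's inequality, it suffices to show that the expected supremum of the right side is $O(m^2/\tau)$ in each case.

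\emph{Bundles.} For a bundle $g$ sharing $(i,j)$, take $q_g=x_iy_j$ and $p_g=\sum_{t\in g}\zeta_tz_{k_t}$. There are $G\le m/\tau$ such bundles. We have $p_g^2=\tau+z^\top M_gz$, where each ordered pair $t\ne t'$ in $g$ adds $\zeta_t\zeta_{t'}$ to the entry $(k_t,k_{t'})$ of $M_g$. Apply Claim~\ref{clm:matrix} with
\[
D=n,\qquad a_g(r)=\tau\,|\{t\in g:k_t=r\}|,\qquad a=\tau^2,\qquad Z=m\tau .
\]
Its condition holds because $m\ge\tau^3n\ln(2n)$. The right side of \eqref{eq:cs} has expected supremum at most $(m/\tau)(m+O(m))$. Bundles sharing $(i,k)$ are handled in the same way.

\emph{Remainder.} Split the remaining entries into $G\le2n$ sets $g$, each with a common anchor $i$ and at most $\lceil m/n\rceil$ entries. Take $q_g=x_i$ and $p_g=\sum_{t\in g}\zeta_ty_{j_t}z_{k_t}$. With $u_{(j,k)}=y_jz_k$ we have $p_g^2=|g|+u^\top M_gu$. Here each ordered pair $t\neq t'$ in $g$ adds $\zeta_t\zeta_{t'}$ in row $(j_t,k_{t'})$ and column $(j_{t'},k_t)$. No bundle remains, so we may take
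\[
a_g(j,k)=|\{t\in g:j_t=j\}|\cdot|\{t\in g:k_t=k\}|\le\tau^2=a .
\]
These numbers sum to $\sum_g|g|^2\le2m^2/n=:Z$. With $D=n^2$, the condition of Claim~\ref{clm:matrix} reads $\tau^4n^3\ln(2n^2)\le2m^2$, which holds. The right side of \eqref{eq:cs} has expected supremum at most $2n(m+O(Z/\tau))=O(m^2/\tau)$.
\end{proof}

\section{Clean Data with a Margin}\label{app:proper}

\begin{proof}[Proof of Proposition~\ref{prop:proper}]
Round $\alpha$ down to a power of $1/2$, and write each sample as $(i,j^+,k^-)$. The true distances are a nonnegative combination of cuts. After scaling, they solve the linear system $d_{ik}\ge(1+\alpha)d_{ij}+2$, over all samples, in the cut weights. A basic solution has at most $m$ nonzero weights, each of polynomial bit length.

A nonnegative combination of cuts is also a matrix of \emph{squared} Euclidean distances. So the semidefinite constraints
\[
\|\psi(i)-\psi(k)\|^2\ge(1+\alpha)\|\psi(i)-\psi(j)\|^2+1
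\]
have a solution with slack $1$ and entries of polynomial bit length. The ellipsoid method therefore finds a solution $\psi$ in polynomial time. After a small perturbation it has no equal distances, and it satisfies every sample with margin $\alpha/3$.

Let $f_\psi$ be the average of the $\pm1$ classifiers of the one-dimensional embeddings $\langle g,\psi(\cdot)\rangle$, over a standard Gaussian $g$. Claim~3.3 of \citet{ACLM} states that if $\|u\|>(1+\beta)\|v\|$ with $0<\beta\le1$, then $|\langle u,g\rangle|>|\langle v,g\rangle|$ with probability at least $1/2+\beta/5$. Hence $\sigma f_\psi\ge2\alpha/15$ on every sample, and $\sigma f_\psi<0$ on every triplet of the support that $\psi$ gets wrong.

The one-dimensional classifiers have VC dimension $V=O(n)$ \citep{AAEFY}. By \citet{KP}, for a fixed $\gamma>0$ the following holds with probability $1-\delta$. Every convex combination $f$ of these classifiers with $\sigma f\ge\gamma$ on the sample satisfies
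\[
\Pr_{\cD}[\sigma f\le0]=O\Bigl(\gamma^{-1}\sqrt{V/m}+\sqrt{\log(2/\delta)/m}\Bigr).
\]
Taking $\gamma=2\alpha/15$ completes the proof.
\end{proof}

\end{document}
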